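\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\d{\partial}
\def\gr{\operatorname{gr}}
\def\yy{\mathsf{y}}
\def\ww{\mathsf{w}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{When is a one loop exact Fourier transform algebraic?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kontsevich and Odesskii call a function $f(x_1,...,x_n)$ admissible if, for some $g\ne0$, the stationary phase expansion of $\int g\,e^{(f+x\cdot y)/\hbar}dx$ stops after its leading term. The dimension of the space of such $g$ is the rank of $f$. They conjectured that an admissible function of finite rank is algebraic. We prove algebraicity for every $n$ when the graph of $f$ or its projective dual is not ruled. We also show that the conjecture fails in general: in eight variables there are counterexamples depending on an arbitrary function. Two more of their conjectures are settled. Quadrics are the only smooth admissible projective hypersurfaces, and a terminating expansion does not imply admissibility.
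\end{abstract}

\tableofcontents

\section{Introduction}

The Fourier transform of a Gaussian is given exactly by the first term of the stationary phase formula. Etingof, Kazhdan and Polishchuk \cite{ekp} found rational phases, such as $x_1^3/x_2$, with the same property. Kontsevich and Odesskii \cite{ko} posed the problem for arbitrary germs and showed that it is projectively invariant. All their examples of finite rank turned out to be algebraic. In this paper we explain why, and show that there are exceptions.

We work over $\C$. Let $f$ be holomorphic in a small ball $\Omega\subset\C^n$, with $\det f''\neq0$. The stationary phase method at the critical point, where $y=-f'(x)$, defines the formal integral
\begin{equation}\label{ft}
\int g\,e^{\frac{f(x)+x\cdot y}{\hbar}}dx=(2\pi\hbar)^{\frac n2}\,\hat g(y,\hbar)\,e^{\frac{\hat f(y)}{\hbar}},\qquad
\hat g=\det(-f'')^{-\frac12}\sum_{k\ge0}\hbar^kA_kg .
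\end{equation}
Here $\hat f$ is the Legendre transform of $f$, and $A_0=1$. Each $A_k$ is a linear differential operator whose coefficients are universal polynomials in the derivatives of $f$ and in $1/\det f''$. We call $g$ the amplitude and $\hat g$ its transform.

\hd{Definition 1.1.} For $b\ge0$ let $V_f^b$ be the space of holomorphic germs $g$, at a general point of $\Omega$, such that $A_kg=0$ for all $k>b$. Put $V_f=V_f^0$. As in \cite{ko}, the rank of $f$ is $\dim V_f$, and $f$ is admissible if $V_f\ne0$.

\medskip
Let $\Sigma\subset\P^{n+1}$ be the graph of $f$. Its projective dual $\widehat\Sigma$ is the graph of $\hat f$. The rank depends only on the projective class of $\Sigma$, and is the same for $\Sigma$ and $\widehat\Sigma$ \cite[Remark 1.3, Section 3.2]{ko}. So we can speak of admissible hypersurfaces and their ranks.

\hd{Definition 1.2.} A hypersurface is ruled if a non-empty open subset of it is covered by pieces of lines contained in it.

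\medskip
For $n=2$ it is shown in \cite[Theorems 7.1, 7.2]{ko}, by a computer calculation, that an admissible surface is either ruled, of infinite rank, or has rank at most $6$. The surfaces of rank $6$ are Kummer quartics, their degenerations and one toric cubic. For arbitrary $n\ge2$, Section 9 of \cite{ko} contains the following conjectures.

\begin{itemize}
\item[] {\bf 9.2.} A finite rank is at most $(n+1)!$.
\item[] {\bf 9.3.} An admissible hypersurface of finite rank is algebraic.
\item[] {\bf 9.4.} An admissible algebraic hypersurface of finite rank is singular.
\item[] {\bf 9.5.} If (\ref{ft}) holds with $g$ and $\hat g$ non-zero and polynomial in $\hbar$, then $f$ is admissible.
\end{itemize}

We decide the last three. The first one is not settled here in full.

\hd{Remark 1.1.} Terminating expansions with a prescribed amplitude appear in the study of polynomially integrable convex bodies and surfaces, by Koldobsky, Merkurjev and Yaskin \cite{kmy} and by Agranovsky \cite{ag}. In our problem the amplitude is unknown and there is no convexity.

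\medskip
The paper is organized as follows.

In Section 2 we relate the symbols of the equations for $g$ to lines on $\Sigma$ and $\widehat\Sigma$.

In Section 3 we prove that {\it an admissible hypersurface is algebraic unless both $\Sigma$ and $\widehat\Sigma$ are ruled}. If $\widehat\Sigma$ is not ruled, then $\deg\Sigma\le n!\,(n+1)!$.

In Section 4 we prove that {\it no smooth projective hypersurface of degree at least three is admissible}. This gives Conjecture 9.4.

In Section 5 we show that {\it Conjectures 9.3 and 9.5 are false}. For example, put
$$T=\sum_{j=1}^6\frac{x_j^2}{z_0^2+jz_0z_1+j^2z_1^2}.$$
For every transcendental function $\phi$ of one variable, the function $\phi(T)$ of eight variables is admissible and has finite rank. The hypersurface $T=1$ in $\P^7$ has a terminating expansion but is not admissible.

In Section 6 we prove a weak form of Conjecture 9.2 with no assumption on lines: for each $n$ the finite ranks are bounded.

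In Section 7 we list what remains open.

\section{Differential equations for the amplitude}

\subsection{Formal integrals and left ideals}

Formal integrals obey the usual rules: change of variables, integration by parts, differentiation in a parameter, integration in several steps and Fourier inversion (see \cite[Sections 1, 2]{ko}). We ignore fourth roots of unity. In particular,
\begin{equation}\label{delta}
\int a(c)\,e^{\frac{\phi(c)+s(c_0-c)}{\hbar}}dc\,ds=2\pi\hbar\,a(c_0)\,e^{\frac{\phi(c_0)}{\hbar}} .
\end{equation}
When we integrate in steps, the Hessian of the total phase is the product of the Hessians of the steps. This is how non-degeneracy is checked below.

Let $\K$ be the field of meromorphic functions on $\Omega$. For a left ideal $I\subset\K[\d_1,...,\d_n]$ let $\gr I\subset\K[p_1,...,p_n]$ be its ideal of principal symbols. The number $\dim_\K\K[p]/\gr I$ is the colength of $I$. We use two known facts.

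\begin{itemize}
\item[(A)] At a general point, the dimension of the space of holomorphic solutions of $I$ equals the colength, finite or infinite. If the colength is finite, the solutions form a local system outside a hypersurface. This is the linear case of Riquier's theorem \cite[Chapter VIII]{ritt}.
\item[(B)] The radical $\sqrt{\gr I}$ is closed under the Poisson bracket (Gabber \cite{gab}).
\end{itemize}

Linearly independent germs stay independent at nearby points, so the colength bounds the dimension at special points too. We shrink $\Omega$ freely. A zero of $\gr I$ over the algebraic closure of $\K$ can then be regarded as a holomorphic covector field.

Let $I_f$ be the left ideal generated by $A_1,A_2,...$. By (A), its colength is the rank of $f$.

\subsection{Symbols of the equations}

Put $\mathcal A=\sum_k\hbar^kA_k$, and allow $g$ to be a power series in $\hbar$. Define
$$\yy_i=-\d_if-\hbar\d_i,\qquad \ww=f+\sum_i\yy_i\circ x_i+\frac n2\hbar-\hbar^2\d_\hbar ,$$
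where $\d_if$ acts by multiplication. Integrating by parts in (\ref{ft}), and differentiating (\ref{ft}) in $y_i$ and in $\hbar$, we get
\begin{equation}\label{rules}
\widehat{\yy_ig}=y_i\hat g,\qquad
\widehat{x_ig}=\Big(\frac{\d\hat f}{\d y_i}+\hbar\d_{y_i}\Big)\hat g,\qquad
\widehat{\ww g}=(\hat f-\hbar^2\d_\hbar)\hat g .
\end{equation}
Denote by $\Phi_k(p)$ the term of degree $k$ in the Taylor series of $p\mapsto\hat f(y-p)$, where $y=-f'(x)$.

\hd{Lemma 2.2.1.} We have
$$\Theta:=\mathcal A^{-1}\circ\hbar\d_\hbar\circ\mathcal A=\hbar\d_\hbar+\sum_{k\ge2}\hbar^{k-1}R_k ,$$
where $R_k\in I_f$ has order at most $k$, and its symbol of order $k$ is $\Phi_k$.

\hd{Proof.} Since $\Theta-\hbar\d_\hbar=\mathcal A^{-1}\sum_kk\hbar^kA_k$, the expansion has the stated form with $R_k\in I_f$.

For a holomorphic function $a(y)$ put $a(\yy)=\mathcal A^{-1}\circ a(-f')\circ\mathcal A$. The coefficient of $\hbar^k$ in $a(\yy)$ has order at most $k$, and its symbol of order $k$ is the coefficient of $\hbar^k$ in $a(y-\hbar p)$. For a polynomial $a$ this follows from the first formula in (\ref{rules}). It then holds for all $a$, because at a given point each coefficient depends only on a finite jet of $a$.

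By the last formula in (\ref{rules}), $\hbar\Theta=\hat f(\yy)-\ww$. Thus for $k\ge2$ the operator $R_k$ is the coefficient of $\hbar^k$ in $\hat f(\yy)$. $\square$

\hd{Corollary 2.2.1.} If $p$ is a zero of $\gr I_f$ and $v=(f'')^{-1}p$, then $f(x+tv)$ is an affine function of $t$.

\hd{Proof.} By Fourier inversion, the series $\mathcal A$ for $\hat f$ is $\mathcal A^{-1}$, conjugated by a function and written in the coordinates $y$. The coefficients of $\mathcal A^{-1}-1$ lie in $I_f$, so $\gr I_{\hat f}\subset\gr I_f$. Apply Lemma 2.2.1 to $\hat f$, whose Legendre transform is $f(-x)$, and note that $p\cdot dx=-v\cdot dy$. $\square$

\section{Algebraicity in the non-ruled case}

\hd{Theorem 3.1.} Let $\Sigma$ be admissible. If at least one of $\Sigma,\widehat\Sigma$ is not ruled, then both are algebraic. If $\widehat\Sigma$ is not ruled, then $\deg\Sigma\le n!\,(n+1)!$.

\medskip
The proof is a dimension count, in the spirit of Siegel's proof of the algebraic dependence of meromorphic functions. We compare an upper and a lower bound for $\dim V_f^b$ as $b\to\infty$. The first lemma is a theorem of Landsberg \cite{lan}; we include the short argument.

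\hd{Lemma 3.1.} If $\widehat\Sigma$ is not ruled, then $\Phi_2,...,\Phi_{n+1}$ have no common zero $p\ne0$ over the algebraic closure of $\K$.

\hd{Proof.} Otherwise, on some open set there is a non-vanishing holomorphic $v(y)$ with
$$h(y,t):=\hat f(y)+t\hat f'(y)v-\hat f(y+tv)=O(t^{n+2}).$$
The maps $(y,t)\mapsto(y+tv,\ \hat f(y)+t\hat f'(y)v)$ and $(y,t)\mapsto(y+tv,\ h)$ have the same Jacobian determinant. For the first map it is a polynomial in $t$ of degree at most $n$. For the second it is $O(t^{n+1})$. So it vanishes. Hence, in the coordinates $(y+tv,\,t)$, the function $h$ does not depend on $t$. Therefore $h=0$ and $\widehat\Sigma$ is ruled. $\square$

\hd{Lemma 3.2.} If $\widehat\Sigma$ is not ruled, then $\dim V_f^b\le(n+1)!\,(b+1)^n$ for all $b\ge0$.

\hd{Proof.} An element $g\in V_f^b$ satisfies $\Theta(\Theta-1)\cdots(\Theta-b)g=0$. Consider the coefficient of $\hbar^{m-b-1}$ in this equation. It is a combination of terms $R_{k_1}\cdots R_{k_s}g$ with $s\le b+1$ and $\sum k_i=m-(b+1-s)$. So it is an equation of order at most $m$. Its symbol $\sigma_m$ of order $m$ is the part of degree $m$ in $(\Phi_2+\Phi_3+...)^{b+1}$.

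Let $p\ne0$, and let $k\ge2$ be the least index with $\Phi_k(p)\ne0$. Then $k\le n+1$ by Lemma 3.1, and $\sigma_{k(b+1)}(p)=\Phi_k(p)^{b+1}\ne0$. Thus the $n$ forms $\sigma_{k(b+1)}$, $k=2,...,n+1$, have no common non-trivial zero. The colength of the ideal they generate is the product of their degrees. It remains to apply (A). $\square$

\hd{Proof of Theorem 3.1.} By duality we may assume that $\widehat\Sigma$ is not ruled. If $g$ does not depend on $\hbar$, then (\ref{rules}) gives
$$\widehat{fg}=\Big(\hat f-\frac n2\hbar-\hbar^2\d_\hbar\Big)\hat g-\sum_iy_i\,\widehat{x_ig}.$$
Together with the second formula in (\ref{rules}), this shows that
$$x_iV_f^b\subset V_f^{b+1},\qquad fV_f^b\subset V_f^{b+1}.$$
Let $\mathcal R_b$ be the space of functions that are polynomials of degree at most $b$ in $x_1,...,x_n,f$. Multiplication by a non-zero $g\in V_f$ embeds $\mathcal R_b$ in $V_f^b$. So
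$$\dim\mathcal R_b\le(n+1)!\,(b+1)^n .$$
For a transcendental $f$ we would have $\dim\mathcal R_b=\binom{b+n+1}{n+1}$, which is impossible for large $b$. Hence $\Sigma$ is algebraic, and so is its dual. Finally, $\dim\mathcal R_b\sim\deg\Sigma\cdot b^n/n!$, which gives the bound for the degree. $\square$

\hd{Remark 3.1.} Kummer surfaces, the Segre cubic (whose dual is not ruled) and the toric hypersurfaces $x_0\cdots x_n=x_{n+1}^{n+1}$ of \cite{ko} all satisfy the hypothesis of Theorem 3.1. Under this hypothesis, Lemma 3.2 with $b=0$ also gives the bound of Conjecture 9.2.

\section{Smooth hypersurfaces}

\hd{Theorem 4.1.} A smooth projective hypersurface $\Sigma\subset\P^{n+1}$ of degree $d\ge3$ is not admissible.

\medskip
For $n\ge2$ smooth quadrics have infinite rank \cite[Theorem 5.1.1]{ko}, so Conjecture 9.4 follows.

\hd{Proof.} Suppose that $\Sigma$ is admissible. We continue an amplitude to a point where the Hessian vanishes, and get a contradiction there.

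{\bf 1.} The Gauss map $\gamma:\Sigma\to\widehat\Sigma$ is a finite morphism with $\gamma^*\mathcal O(1)=\mathcal O(d-1)$. It is birational by the biduality theorem \cite[Chapter 1]{gkz}. A line in $\widehat\Sigma$ through a general point would be the birational image of a curve $\Gamma$ with $(d-1)\deg\Gamma=1$. So $\widehat\Sigma$ is not ruled, and the rank is finite by Lemma 3.2. The coefficients of the $A_k$ are rational functions on $\Sigma$. Therefore the solutions of $I_f$ form a non-zero local system on a Zariski open subset $\Sigma^\circ\subset\Sigma$.

{\bf 2.} The Hessian of the equation of $\Sigma$ has degree $(n+2)(d-2)>0$, so it cuts out a non-empty divisor. Let $Z$ be a component of this divisor. By projective invariance we may assume that $\Sigma$ is the graph of a holomorphic $f$ near a general point $o\in Z$. Near $o$ the function $\det f''$ vanishes exactly on $Z$, and $\Sigma\setminus Z\subset\Sigma^\circ$.

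The finite map $\gamma|_Z$ is an immersion at $o$. Hence $\ker f''(o)$ is a line transverse to $Z$, and $f''(o)$ is non-degenerate on $T_oZ$. In other words, the tangent hyperplane of $\Sigma$ at $o$ has a non-degenerate tangency with $Z$. It follows that the dual variety of $Z$ is a hypersurface. By biduality it differs from $\widehat\Sigma$. Since $o$ is general, the pencil of hyperplanes tangent to $Z$ at $o$ is not contained in $\widehat\Sigma$.

{\bf 3.} Let $F(y,w)$ be the irreducible polynomial with $F(y,\hat f(y))=0$. It defines $\widehat\Sigma$ in the space of hyperplanes $x_{n+1}+x\cdot y=w$. By (\ref{rules}), every solution of $I_f$ satisfies $F(\yy,\ww)g=0$ (compare \cite[Section 4]{ko}). The coefficient of $\hbar^k$ here is an equation of order at most $k$, with coefficients holomorphic at $o$. Its symbol of order $k$ is the coefficient of $\hbar^k$ in
$$F\big(y-\hbar p,\ f+x\cdot(y-\hbar p)\big).$$
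For $p$ conormal to $Z$ at $o$, this is the restriction of $F$ to the pencil of Step 2, so it is not zero. Thus $Z$ is non-characteristic at $o$ for one of these equations.

We now use the standard extension argument of Zerner \cite{zer}. Take local coordinates $(s,s')$ centered at $o$, with $Z=\{s=0\}$. By Step 1 there is a fixed $\delta>0$ such that, for all small $\epsilon\ne0$, a non-zero solution exists near the polydisc $\{s=\epsilon,\ |s'|\le\delta\}$. The linear Cauchy--Kovalevskaya theorem extends it to a ball around $(\epsilon,0)$ whose radius depends neither on $\epsilon$ nor on the solution. We obtain a function $g\ne0$, holomorphic at $o$, with $A_kg=0$ outside $Z$ for all $k\ge1$.

{\bf 4.} Take linear coordinates $(x_1,x')$ with the $x_1$-axis along $\ker f''(o)$, and integrate over $x'$ first. This step is non-degenerate at $o$. It gives a phase $\tilde f(x_1,y')$ and an amplitude $\tilde g=\sum_j\hbar^j\tilde g_j(x_1,y')$, all holomorphic at the corresponding point, with $\tilde g_0\not\equiv0$. The function $\d_1^2\tilde f=\det f''/\det f_{x'x'}$ vanishes exactly on $Z$, and $Z$ is transverse to the curves $y'=const$.

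Fix a general $y'$. After a shift $s=x_1-const$ and the removal of an affine function, we have
$$\tilde f=cs^m+O(s^{m+1}),\qquad c\ne0,\quad m\ge3 .$$
For $s\ne0$ the one-dimensional transform of $\tilde g$ does not depend on $\hbar$. Substitute $s\to\epsilon s$, $\hbar\to\epsilon^m\hbar$, divide $\tilde g$ by the lowest power of $\epsilon$ that occurs, and let $\epsilon\to0$. In the limit we get a weighted homogeneous polynomial $a(s,\hbar)\ne0$ whose transform for the phase $cs^m$ does not depend on $\hbar$.

{\bf 5.} Put
$$J_a=\int a\,e^{\frac{cs^m+sy}{\hbar}}ds,\qquad D=y+mc(\hbar\d_y)^{m-1}.$$
Integration by parts gives $DJ_a=-\hbar J_{\d_sa}$. So $DJ_1=0$, and $D^lJ_a$ with $l=\deg_sa$ equals $J_1$ times a non-zero monomial in $\hbar$. By Step 4 it follows that
$$J_1=\hbar^{\frac12}\,\alpha(y,\hbar)\exp\big(c'y^{\frac m{m-1}}/\hbar\big),\qquad c'\ne0,$$
where $\alpha\ne0$ is a Laurent polynomial in $\hbar$ with coefficients algebraic in $y$.

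For a general numerical value of $\hbar$ this is a non-zero solution of $DJ=0$, hence an entire function of $y$. Its logarithmic derivative is algebraic and single-valued, so it is rational. But it is asymptotic to a non-zero multiple of $y^{1/(m-1)}$ at infinity. This is impossible for $m\ge3$. $\square$

\section{Transcendental functions of finite rank}

\subsection{A function of degree zero in eight variables}

Let $q_1,...,q_6$ be quadratic forms in $z=(z_0,z_1)$. We assume that they have twelve distinct zeros in $\P^1$ and span the space of binary quadratic forms. An example is $q_j=z_0^2+jz_0z_1+j^2z_1^2$. Write $X=(x,z)\in\C^6\times\C^2$, and let $Y=(\xi,\eta)$ be the dual variables. Put
$$P(X)=-\frac12\sum_{i=1}^6\frac{x_i^2}{q_i(z)},\qquad
B(\xi,z)=\sum_{i=1}^6q_i(z)\xi_i^2=z^tQ(\xi)z ,$$
where $Q(\xi)$ is a symmetric $2\times2$ matrix. All germs in this section are taken at general points.

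\hd{Theorem 5.1.1.} Let $\phi$ be a holomorphic germ in one variable, with $\phi'\ne0$, whose inverse function $u$ is not rational. Then $f=\phi(P)$ is admissible, and $2\le\dim V_f<\infty$.

\medskip
Any transcendental $\phi$ gives a counterexample to Conjecture 9.3. The proof occupies Sections 5.1--5.4.

Let $E=\sum_iX_i\d_{X_i}+4$. We say that $g$ has weight $\kappa$ if $Eg=\kappa g$. Since $P$ and $f$ are invariant under dilations, $E$ acts on $V_P$ and on $V_f$. We also use $(\xi,z)$, with $\xi_i=x_i/q_i(z)$, as coordinates on the $X$-space. In these coordinates $P=-B/2$. Define
$$\Delta_1=\sum_{i=1}^6\frac1{q_i(z)}\,\d_{\xi_i}^2,\qquad
\Delta_2=\sum_{a,b=0}^1(Q(\xi)^{-1})_{ab}\,\d_{z_a}\d_{z_b}.$$

\hd{Lemma 5.1.1.} The Legendre transform of $P$ is $\hat P=-\frac12\eta^tQ(\xi)^{-1}\eta$. A function $g$ lies in $V_P$ iff $G=(q_1\cdots q_6)^{1/2}g$ satisfies
\begin{equation}\label{two}
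\Delta_1^jG=\Delta_2^jG\qquad\text{for all }j\ge1 .
\end{equation}
In particular, $V_P$ contains the two functions $z_a(q_1\cdots q_6)^{-1/2}$, $a=0,1$, which have weight $-1$.

\hd{Proof.} We integrate in two steps, as in \cite[Theorem 5.7.1]{ko}. The integral over $x$ is Gaussian. It gives the phase $B/2$ and the amplitude $e^{\hbar\Delta_1/2}G$. The integral over $z$ is now Gaussian too. It gives the phase $\hat P$ and the amplitude
$$\det Q(\xi)^{-\frac12}\,e^{-\hbar\Delta_2/2}e^{\hbar\Delta_1/2}G\,\Big|_{z=-Q(\xi)^{-1}\eta}.$$
This is independent of $\hbar$ iff $e^{\hbar\Delta_1/2}G=e^{\hbar\Delta_2/2}G$. $\square$

\hd{Lemma 5.1.2.} The Hessian of $f$ is non-zero and $\hat f=\phi(\hat P)$. Moreover:

{\bf a)} if $g\in V_P$ has weight $-1$, then $\phi'(P)g\in V_f$;

{\bf b)} a function of weight $0$ lies in $V_f$ iff it lies in $V_P$.

\hd{Proof.} Let $g$ have weight $\kappa$, and let $\sum_j\hbar^j\hat g_j$ be its transform for the phase $P$. The substitution $X\to sX$ gives
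\begin{equation}\label{scale}
\int g\,e^{\frac{sP+X\cdot Y}{\hbar}}dX=(2\pi\hbar)^4\,e^{\frac{s\hat P}{\hbar}}\sum_{j\ge0}\hbar^js^{\kappa-j}\hat g_j(Y).
\end{equation}
Represent $a(P)e^{\phi(P)/\hbar}$ by (\ref{delta}) with $c_0=P$, and integrate over $X$ first. We get
$$\int a(P)g\,e^{\frac{f+X\cdot Y}{\hbar}}dX=(2\pi\hbar)^3\sum_{j\ge0}\hbar^j\hat g_j\int a(c)\,s^{\kappa-j}e^{\frac{\phi(c)+s(\hat P-c)}{\hbar}}dc\,ds .$$
The last integral has the non-degenerate critical point $c=\hat P$, $s=\phi'(\hat P)$. This proves the first assertion.

In case a) take $a=\phi'$. Only the term $j=0$ is present. Integration by parts in $c$ replaces $\phi'(c)s^{-1}$ by $1$, and (\ref{delta}) applies.

In case b) take $a=1$. By (\ref{delta}), the term $j=0$ contributes exactly $\hat g_0$ to the transform. The contribution of the $j$-th term begins with $\hbar^j\phi'(\hat P)^{-j}\hat g_j$. So the transform is independent of $\hbar$ iff $\hat g_j=0$ for all $j\ge1$. $\square$

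\medskip
Lemmas 5.1.1 and 5.1.2 give $\dim V_f\ge2$.

\subsection{Characteristic directions}

\hd{Lemma 5.2.1.} Every zero of $\gr I_f$ is proportional to $dP$.

\hd{Proof.} Suppose that $f$ is affine along a line $X+tv$, where $v=(x',z')$. Since $u$ is not rational, $P$ is constant on this line.

If $z'$ is not proportional to $z$, then $z+tz'$ runs through all points of $\P^1$ except one. So, for some $i$, the polynomial $q_i(z+tz')$ has two distinct roots, and the other $q_j$ do not vanish there. As $P$ has no pole on the line, $x_i+tx_i'$ vanishes at both roots. Then $x_i=0$, which is false at a general point.

Thus $v=cX+(x'',0)$ for some $c$ and $x''$. The constancy of $P$ now means that
$$\sum_ix_i''\xi_i=0,\qquad\sum_i\frac{(x_i'')^2}{q_i(z)}=0 .$$
By homogeneity $f''X=-df$. The derivative of $f$ along the constant vector $(x'',0)$ is $-\phi'(P)\sum_ix_i''\xi_i$. Therefore
$$f''v=-\phi'(P)\Big(c\,dP+\sum_ix_i''\,d\xi_i\Big).$$

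Take $\xi_1,...,\xi_6$, $r=z_1/z_0$ and $P$ as coordinates. Let $\pi_i$ and $\rho$ be the momenta conjugate to $\xi_i$ and $r$. By Corollary 2.2.1 and the Nullstellensatz, $\sqrt{\gr I_f}$ contains
$$\rho\qquad\text{and}\qquad S=\sum_i\frac{\pi_i^2}{q_i(1,r)} .$$
By (B) it contains all the derivatives $\d_r^jS$. The functions $1/q_i(1,r)$ have distinct poles, so their Wronskian is non-zero. Hence $\pi_i\in\sqrt{\gr I_f}$ for all $i$. $\square$

\subsection{Amplitudes of weight zero}

\hd{Proposition 5.3.1.} The space $V_P$ has no non-zero element of weight $0$.

\medskip
We first treat functions annihilated by both $\Delta_1$ and $\Delta_2$. The bidegree of a function means its degrees of homogeneity in $\xi$ and in $z$.

\hd{Lemma 5.3.1.} Let $\lambda\in\C$ be different from $-1,-2,...$. If $H$ has bidegree $(\lambda-2,\lambda)$ and $\Delta_1H=\Delta_2H=0$, then $H=0$.

\hd{Proof.} Factor $B=\ell_+\ell_-$, where $\ell_\pm$ are linear in $z$. For fixed $\xi$ the operator $\Delta_2$ is proportional to $\d_{\ell_+}\d_{\ell_-}$. So
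$$H=a_+(\xi)\ell_+^\lambda+a_-(\xi)\ell_-^\lambda\quad(\lambda\ne0),\qquad
H=a_0(\xi)+a_1(\xi)\log\frac{\ell_+}{\ell_-}\quad(\lambda=0).$$

{\bf Case 1: $\lambda=0$.} A function $a(\xi)$ with $\Delta_1a=0$ satisfies $\d_{\xi_i}^2a=0$ for all $i$, because the $1/q_i$ are linearly independent. So it is a polynomial, and it vanishes if its degree is $-2$. The coefficient of the logarithm in $\Delta_1H$ is $\Delta_1a_1$, and the other terms are rational in $z$. Hence $a_1=0$, and then $a_0=0$.

{\bf Case 2: $\lambda\notin\Z$.} The function $\Delta_1(a_\pm\ell_\pm^\lambda)$ is $\ell_\pm^\lambda$ times a rational function of $z$. Since $(\ell_+/\ell_-)^\lambda$ is not rational, $\Delta_1$ annihilates both summands of $H$. Suppose that one of them, $a\ell^\lambda$, is non-zero.

Write $\d_{\xi_i}^2(a\ell^\lambda)=\ell^{\lambda-2}S_i$, where $S_i$ is a quadratic form in $z$. Then $\sum_iS_i/q_i=0$, so $S_1$ vanishes at both zeros of $q_1$. Choose the coordinates $z$ so that $q_1=z_0z_1$, and normalize $\ell=\tau z_0+z_1$. Evaluating at $z=(1,0)$ and $z=(0,1)$, we see that $a\tau^\lambda$ and $a$ are affine in $\xi_1$. Thus $\tau^\lambda$ is a fractional linear function of $\xi_1$.

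On the other hand, write $\sum_{i\ge2}q_i\xi_i^2=\alpha z_0^2+\beta z_0z_1+\gamma z_1^2$. Then
$$\gamma\tau^2-(\xi_1^2+\beta)\tau+\alpha=0 .$$
For general $\xi_2,...,\xi_6$ we have $\alpha\gamma\ne0$ and $\beta^2\ne4\alpha\gamma$, since this holds for the form $q_2$. So $\tau$ is a non-constant function of $\xi_1$, and it continues to an even, non-vanishing holomorphic function near $\xi_1=0$. Its logarithmic derivative vanishes at $\xi_1=0$. But the logarithmic derivative of a non-constant fractional linear function has no finite zero. This is a contradiction.

{\bf Case 3: $\lambda=1,2,...$.} Now $H$ is a binary form of degree $\lambda$ in $z$. Let $\check q_i$ be the quadratic form whose matrix is the adjugate of that of $q_i$. Our equations imply
\begin{equation}\label{div}
q_i\ \text{ divides }\ \d_{\xi_i}^2H,\qquad\qquad \sum_i\xi_i^2\,\check q_i(\d_z)H=0 .
\end{equation}
Note that
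\begin{equation}\label{harm}
\text{a form divisible by $q_i$ and annihilated by $\check q_i(\d_z)$ is zero.}
\end{equation}
This is clear in coordinates where $q_i=z_0z_1$.

Fix $i$. By the first condition in (\ref{div}), the values of $H$ at the two zeros of $q_i$ are affine in $\xi_i$. These two values and the second condition in (\ref{div}) give $\lambda+1$ linear equations for the $\lambda+1$ coefficients of $H$. Their determinant $\delta_i(\xi)$ is a polynomial. By (\ref{harm}) it does not vanish at the $i$-th basis vector. By Cramer's rule $\delta_iH$ is polynomial in $\xi_i$. Hence $\delta_1\cdots\delta_6H$ is a polynomial, and $H$ is rational in $\xi$.

Suppose that $H$ has a pole along an irreducible hypersurface $h(\xi)=0$. The most singular term of $\Delta_1H$ gives $\sum_i(\d_{\xi_i}h)^2/q_i(z)=0$ on this hypersurface, for all $z$. Then $dh$ vanishes on it, which is impossible. So $H$ is a polynomial.

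If $H$ had degree at least $2$ in $\xi_i$, then by (\ref{div}) its leading coefficient in $\xi_i$ would contradict (\ref{harm}). So $H$ has degree at most $1$ in each $\xi_i$. The second condition in (\ref{div}) now gives $\check q_i(\d_z)H=0$ for every $i$. The forms $\check q_i$ span all binary quadratic forms, so all second derivatives of $H$ in $z$ vanish. For $\lambda\ge2$ this means $H=0$. For $\lambda=1$ the polynomial $H$ has degree $-1$ in $\xi$, and again $H=0$. $\square$

\hd{Proof of Proposition 5.3.1.} Let $g\in V_P$ have weight $0$. Then $G$ satisfies $(z\cdot\d_z-\xi\cdot\d_\xi)G=2G$. Therefore $G=G_c|_{c=B}$ for a unique holomorphic family $G_c$ of functions of bidegree $(-2,0)$.

The operators $L_i=B\Delta_i$ preserve bidegrees. If $G_0$ has bidegree $(-2,0)$, a direct calculation gives, for both $i=1$ and $i=2$,
\begin{equation}\label{rad}
\Delta_i(B^sG_0)=B^{s-1}(L_i+4s^2)G_0 .
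\end{equation}
Indeed, the scalar term is $12s+4s(s-1)-8s$ for $i=1$, and $4s+4s(s-1)$ for $i=2$. So on families $G_c$ we have
$$\Delta_i^j=c^{-j}\prod_{l=0}^{j-1}\big(L_i+4(c\d_c-l)^2\big).$$
Since $c\d_c$ commutes with $L_1$ and $L_2$, induction on $j$ shows that (\ref{two}) is equivalent to $G_c\in U$ for all $c$. Here
$$U=\{G_0\text{ of bidegree }(-2,0)\ |\ L_1^jG_0=L_2^jG_0\text{ for all }j\ge1\}.$$
We have to show that $U=0$.

By the same equivalence and Lemma 5.1.2 b), the space $U$ embeds in $V_f$ (one may take $\phi=\log$ here). Its image is annihilated by $x\cdot\d_x+2$. The symbol of this operator takes the value $2P\ne0$ on $dP$. By Lemma 5.2.1 and (A), $U$ is finite-dimensional.

The operators $L_1$ and $L_2$ coincide on $U$. They preserve $U$, because
$$L_1^j(L_1G_0)=L_2^{j+1}G_0=L_2^j(L_1G_0).$$
If $U\ne0$, it contains an eigenvector: $L_1G_0=L_2G_0=-\lambda^2G_0$. Choose the sign of $\lambda$ so that it is not a negative integer. By (\ref{rad}), the function $H=B^{\lambda/2}G_0$ contradicts Lemma 5.3.1. $\square$

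\subsection{Finiteness of the rank}

Write $\hat P=F_0/F_1$, where $F_1=\det Q(\xi)$. Both $F_0$ and $F_1$ are quartic forms in $Y$, and $F_1(df)\ne0$. Define differential operators $N_0,...,N_4$ by the identity
$$F_1(\d_X)\big(h(f)g\big)=F_1(df)\sum_{l=0}^4h^{(l)}(f)\,N_lg ,$$
where $h$ is an arbitrary function of one variable. Then $N_l$ has order at most $4-l$ and commutes with $E$. Also $N_4=1$ and $N_0=F_1(df)^{-1}F_1(\d_X)$.

\hd{Lemma 5.4.1.} Every $g\in V_f$ satisfies
\begin{equation}\label{hank}
\sum_{l=0}^4u^{(m+l)}(f)\binom{l-E}{m+l}N_lg=0,\qquad m=1,2,...
\end{equation}

\hd{Proof.} Since $f$ has degree zero, $\ww=f-\hbar(E+\hbar\d_\hbar)$, and the two summands commute. So for a polynomial $h$ we have
$$h(\ww)g=\sum_{j\ge0}\hbar^jh^{(j)}(f)\binom{-E}{j}g .$$
By (\ref{rules}), the transform of the right hand side is $h(\hat f)\hat g$. This statement remains true for any holomorphic $h$. Indeed, $f=\hat f$ at corresponding points, and each order in $\hbar$ involves only a finite jet of $h$ at this value.

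Take $h=u$. Since $u(\hat f)=F_0/F_1$, we obtain
$$F_0(\yy)g=F_1(\yy)\sum_{j\ge0}\hbar^ju^{(j)}(f)\binom{-E}{j}g .$$
The left hand side has degree at most $4$ in $\hbar$. On the right we have $F_1(\yy)=\hbar^4e^{-f/\hbar}\circ F_1(\d_X)\circ e^{f/\hbar}$. So the right hand side equals
$$\hbar^4F_1(df)\sum_{l=0}^4\hbar^{-l}\Big[\Big(1+\hbar\frac d{df}\Big)^{l-E}u(f)\Big]N_lg .$$
The vanishing of the coefficient of $\hbar^{4+m}$ is (\ref{hank}). $\square$

\hd{End of the proof of Theorem 5.1.1.} We have
$$\binom{l-E}{m+l}=\frac{\alpha_l(E)\,\beta_m(E)}{(m+l)!},\qquad
\alpha_l=\prod_{i=1}^l(i-E),\quad\beta_m=\prod_{i=0}^{m-1}(-i-E).$$
The matrix $\big(u^{(m+l)}(f)/(m+l)!\big)$, with $m\ge1$ and $0\le l\le4$, has rank $5$. Otherwise the Taylor coefficients of $u$ would satisfy a linear recurrence with constant coefficients, and $u$ would be rational.

Choose five independent rows, with indices $m\le M$. Apply the polynomial $\beta_M/\beta_m$ in $E$ to the corresponding equations (\ref{hank}). Since $E$ commutes with functions of $f$, we can invert the matrix. We get $\alpha_l(E)\beta_M(E)N_lg=0$ for all $l$. In particular,
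$$\alpha_4(E)\beta_M(E)g=0 .$$
The polynomial $\alpha_4\beta_M$ has simple roots. So $V_f$ is the direct sum of finitely many weight spaces.

The space of weight $0$ vanishes, by Lemma 5.1.2 b) and Proposition 5.3.1. On the space of weight $\kappa\ne0$, equation (\ref{hank}) with $m=1$ becomes an equation of order four with the symbol
$$-\kappa\,u'(f)\,\frac{F_1(p)}{F_1(df)} .$$
This symbol does not vanish on $dP$. By Lemma 5.2.1 and (A), the weight space is finite-dimensional. $\square$

\hd{Remark 5.4.1.} Both $f$ and $\hat f$ are constant on lines through the origin. So $\Sigma$ and $\widehat\Sigma$ are ruled, in agreement with Theorem 3.1. The choice $\phi(c)=c^m$, $m\ge2$, gives algebraic admissible hypersurfaces in $\P^9$ of finite rank and unbounded degree. Thus the degree bound of Theorem 3.1 also fails if one assumes only that the rank is finite.

\subsection{A terminating expansion without admissibility}

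Fix $c\ne0$, and choose general linear coordinates $X=(X_0,X',X_7)$ with $X'\in\C^6$. Write the cone $P=c$ locally as $X_7=X_0f_0(X'/X_0)$.

\hd{Theorem 5.5.1.} The function $f_0$ of six variables has non-zero Hessian and is not admissible. Nevertheless, there is a non-zero amplitude of degree at most $1$ in $\hbar$ whose transform for the phase $f_0$ does not depend on $\hbar$. So Conjecture 9.5 is false.

\hd{Proof.} Let $g$ have weight $\kappa\in\{0,-1\}$. Put $Y=(Y_0,Y',1)$ and
$$J(Y')=\int s^{-\kappa}g(X)\,e^{\frac{s(P-c)+X\cdot Y-Y_0}{\hbar}}dX\,ds\,dY_0 .$$
We compute $J$ in two ways, omitting powers of $2\pi\hbar$.

First integrate over $(X_0,Y_0)$, which sets $X_0=1$. Then take $P$ as a coordinate in place of $X_7$, and integrate over $(P,s)$ using (\ref{delta}). If $\kappa=-1$, we first remove the factor $s$ by integration by parts in $P$. What remains is the integral (\ref{ft}) for the phase $f_0$. With $a=g\,\d_PX_7$, its amplitude is
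\begin{equation}\label{amp}
a\,|_{P=c}\quad(\kappa=0),\qquad-\big(a\,\d_PX_7+\hbar\,\d_Pa\big)|_{P=c}\quad(\kappa=-1).
\end{equation}

Alternatively, integrate over $X$ first. By (\ref{scale}),
$$J=\sum_{j\ge0}\hbar^j\int s^{-j}\hat g_j(Y)\,e^{\frac{s(\hat P-c)-Y_0}{\hbar}}ds\,dY_0 .$$
At the critical point $\hat P=c$ and $s\,\d_{Y_0}\hat P=1$. So this point is non-degenerate, and hence the Hessian of $f_0$ is non-zero. By (\ref{delta}), the term $j=0$ contributes to the transform a function independent of $\hbar$. The contribution of the $j$-th term begins with a non-zero multiple of $\hbar^j\hat g_j|_{\hat P=c}$. Therefore the transform of (\ref{amp}) is independent of $\hbar$ iff
\begin{equation}\label{van}
\hat g_j=0\ \text{ on }\ \{\hat P=c,\ Y_7=1\}\quad\text{for all }j\ge1 .
\end{equation}
A non-zero $g\in V_P$ of weight $-1$, given by Lemma 5.1.1, now produces the required amplitude.

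Let $g_0\in V_{f_0}$. There is a unique $g$, homogeneous of degree $0$ in $x$ and of degree $-4$ in $z$, for which the first expression in (\ref{amp}) equals $g_0$. It has weight $0$ and satisfies (\ref{van}). Since $P$ and $g$ are homogeneous in $x$ and in $z$ separately, each $\hat g_j$ is homogeneous in $\xi$ and in $\eta$ separately. These two dilations move the set in (\ref{van}) over an open set, because $c\ne0$. Hence $\hat g_j=0$ for $j\ge1$, that is, $g\in V_P$. By Proposition 5.3.1 we get $g=0$, so $g_0=0$. $\square$

\section{Toward a bound for finite ranks}

\hd{Theorem 6.1.} For each $n$, the rank of a function of $n$ variables takes only finitely many values. In particular, all finite ranks are bounded by a constant depending only on $n$.

\hd{Proof.} Let $\mathcal S$ be the ring of differential polynomials over $\Q$ in one unknown $f$, with $\det f''$ inverted. The $A_k$ have coefficients in $\mathcal S$. For a prime differential ideal $\mathfrak p\subset\mathcal S$, let $r(\mathfrak p)$ be the colength of the left ideal generated by $A_1,A_2,...$ over the fraction field of $\mathcal S/\mathfrak p$. Colength is read off from a Gr\"obner basis, so it does not change under an extension of differential fields. By (A), the rank of a holomorphic function is $r(\mathfrak p)$, where $\mathfrak p$ is the ideal of its differential relations.

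Given $\mathfrak p$, choose a finite monic Gr\"obner basis. There is $h\in\mathcal S\setminus\mathfrak p$ such that this basis, and its expression through the $A_k$, have coefficients in $(\mathcal S/\mathfrak p)[1/h]$. Division by a monic basis creates no new denominators. So all the $A_k$ and all $S$-pairs reduce to zero over this ring. Hence the basis specializes to a Gr\"obner basis, with the same leading monomials, at every prime differential ideal $\mathfrak q\supset\mathfrak p$ with $h\notin\mathfrak q$. Thus $r(\mathfrak q)=r(\mathfrak p)$.

By the Ritt--Raudenbush basis theorem \cite[Chapter IX]{ritt}, radical differential ideals of $\mathcal S$ satisfy the ascending chain condition. So the prime differential ideals form a Noetherian space, in which each irreducible closed subset has a generic point. We have shown that $r$ is constant on a non-empty open part of each such subset. By Noetherian induction, $r$ takes finitely many values. $\square$

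\section{Open questions}

{\bf 1.} We have not proved Conjecture 9.2 when both $\Sigma$ and $\widehat\Sigma$ are ruled. The bound of Theorem 6.1 covers this case, but it is not explicit.

{\bf 2.} What is the least $n$ for which Conjecture 9.3 fails? Ruled admissible surfaces have infinite rank, so by Theorems 3.1 and 5.1.1 the answer lies between $3$ and $8$.

{\bf 3.} Suppose that $f$ is admissible and that $V_f^b$ is finite-dimensional for every $b$. Must $f$ be algebraic? The proof of Theorem 3.1 gives a positive answer when $\dim V_f^b=o(b^{n+1})$.

\end{document}
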